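\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\demo}{\hfill$\triangle$}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{On Subquadratic Bounds for the Triple and Quadruple Rendezvous Times of Synchronizing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{triple rendezvous time} of a synchronizing automaton is the least number of letters needed to bring some three states together. Gonze and Jungers introduced it as a step towards \v Cern\'y's conjecture, and their bound of about $0.1545\,n^2$ for automata with $n$ states has remained the best one known.

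We obtain two subquadratic bounds, valid over any finite alphabet. First, the triple rendezvous time is at most $6n\sqrt{n\ln n}$. Second, some four states can always be brought together by a word of length $O(n^{11/6}\log n)$. Both proofs show that, if the bound failed, the automaton would have a reset word whose fibres all contain at most two (respectively three) states, which is absurd.
\end{abstract}

\section{Synchronizing Automata and Rendezvous Times}

A finite-state system whose current state is unknown can sometimes be driven to a known state by one fixed sequence of inputs. How long this sequence needs to be is one of the oldest questions of automata theory.

An \emph{automaton} consists of a set $Q$ of $n$ \emph{states} and a finite alphabet of \emph{letters}, each acting as a map from $Q$ to $Q$. Words act from left to right. We write $qw$ and $Fw$ for the images of a state $q$ and of a set $F\subseteq Q$ under a word $w$, and $|w|$ for the length of $w$. The automaton is \emph{strongly connected} if every state can be sent to every other state by some word.

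\begin{definition}
The \emph{rank} of a word $w$ is $|Qw|$. A word of rank one is a \emph{reset word}, and an automaton that has one is \emph{synchronizing}. For such an automaton and $2\le l\le n$, the \emph{rendezvous time} $T_l$ is the least length of a word sending some $l$ distinct states to a common state.
\end{definition}

We always have $T_2=1$. At the other end, $T_n$ is the length of a shortest reset word, and \v Cern\'y's conjecture asserts that $T_n\le (n-1)^2$. This value is attained by the automata of \cite{Cerny}. The best general upper bound on $T_n$ is still cubic \cite{Shitov}; see \cite{Szykula} for a recent survey.

\begin{example}\label{ex:cerny}
In \v Cern\'y's automaton on $Q=\{1,2,3,4\}$, the letter $b$ is the cycle $1\to2\to3\to4\to1$, and the letter $a$ sends $4$ to $1$ and fixes the other states. The word $abbba$ sends the states $1$, $2$ and $4$ to $1$, and $T_3=5$.\demo
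\end{example}

The first nontrivial case is the \emph{triple rendezvous time} $T_3$. Counting pairs of states gives $T_3\le\binom n2+1$. Using the synchronizing probability function of \cite{Jungers}, Gonze and Jungers \cite[Theorem 3.13]{GJ} proved that strongly connected synchronizing automata satisfy
\begin{equation}\label{eq:GJ}
T_3\le \frac n8\left(\sqrt{5n^2+4n-12}-n+6\right)\approx 0.1545\,n^2 .
\end{equation}
The recent papers \cite{Szykula,Zhang} report no improvement of this bound. From below, the examples with $T_3=n+3$ in \cite{GJ} were improved to $T_3=\lfloor 4n/3\rfloor$ by Zhang \cite{Zhang}, and a linear upper bound is conjectured \cite{BJ,Szykula}.

Behague and Johnson \cite{BJ} bounded $T_4$ and $T_5$ by about $0.459\,n^2$ and $0.798\,n^2$, and Su \cite{Su} recently proved $T_4\le\frac{81}{242}n^2+3n+1$. It is also shown in \cite{BJ} that, in an automaton that is not synchronizing, the shortest word merging three states can have length about $n^2/8$. A subquadratic bound must therefore use synchronization in an essential way.

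We prove that every synchronizing automaton satisfies
\[
T_3\le 6n\sqrt{n\ln n}\qquad\text{and}\qquad T_4=O\big(n^{11/6}\log n\big).
\]
To our knowledge, these are the first subquadratic bounds on either quantity. Three ingredients come from earlier work. The rank reduction of Lemma \ref{lem:pin} goes back to Pin \cite{Pin}; Berlinkov and Szyku{\l}a \cite{BS} develop it for automata whose letters are words of a given automaton. The observation in Lemma \ref{lem:hole} underlies the degree arguments of \cite{GJ} and \cite{BJ}. Exponential potentials are a standard device, familiar from the Erd\H os--Selfridge theorem \cite{ES}. The new step is to combine them in order to control the fibres of words of \emph{unbounded} length.

Section 2 sets up a criterion based on preimages, together with the cost functions used to verify it. Section 3 bounds $T_3$ (Theorem \ref{thm:T3}). Section 4 bounds $T_4$ (Theorem \ref{thm:T4}) and derives an improved bound on $T_5$.

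\section{A Framework of Preimages and Costs}

From now on, all automata are synchronizing. We follow sets of states backwards through a word.

\begin{definition}
The \emph{preimage} of $F\subseteq Q$ under $w$ is $Fw^{-1}=\{q:qw\in F\}$. The sets $\{q\}w^{-1}$ are the \emph{fibres} of $w$, and $q$ is a \emph{hole} of $w$ if its fibre is empty. The \emph{merging time} $\tau(F)$ is the least length of a word $w$ with $|Fw|\le1$.
\end{definition}

Note that $F(uw)^{-1}=(Fw^{-1})u^{-1}$, so preimages are computed by reading a word from right to left. The function $\tau$ is nondecreasing under inclusion, and
\begin{equation}\label{eq:tau}
\tau(Fw^{-1})\le\tau(F)+|w|,\qquad\qquad \tau(F)<T_l\ \Longrightarrow\ |F|<l .
\end{equation}
Along a shortest reset word, the merging time of the image of $Q$ drops by one at each letter. Hence $\tau$ takes every integer value between $0$ and $T_n$.

The following classical fact is where synchronization does its work. We include the short proof.

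\begin{lemma}[see \cite{Pin}]\label{lem:pin}
If a word $X$ has rank $\rho\ge2$, then there is a word $u$ with $|u|\le n-1$ such that $XuX$ has rank less than $\rho$.
\end{lemma}

\begin{proof}
View words as row-stochastic $0/1$ matrices, and let $p$ be the characteristic row vector of $QX$. Suppose that the statement fails. Then, for $|u|\le n-1$, the word $uX$ permutes $QX$, so that $puX=p$. The entries of $pu$ sum to $\rho$, and therefore $pu$ lies in the subspace
\[
V=\Big\{z\in\mathbb R^Q:\ \rho\, zX=\Big(\sum_q z_q\Big)p\Big\}.
\]
The spaces $\operatorname{span}\{pu:|u|\le j\}$ start with dimension one, and they stay constant as soon as two consecutive ones agree. They are thus constant from $j=n-1$ on, and $pu\in V$ for every word $u$. For a reset word $u$, this gives $puX=p$. But $puX$ has one nonzero entry and $p$ has $\rho\ge2$ of them.
\end{proof}

\begin{proposition}\label{prop:criterion}
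Let $\cF$ be a family of subsets of $Q$ containing all singletons. Suppose that a word $W$ satisfies
\[
(Fu^{-1})W^{-1}\in\cF\qquad\text{for all }F\in\cF\text{ and all words }u\text{ with }|u|\le n-1 .
\]
Then $Q\in\cF$.
\end{proposition}

\begin{proof}
Consider the words $Wu_1Wu_2\cdots Wu_jW$ with $j\ge0$ and $|u_i|\le n-1$. Reading such a word from right to left, we see that all its fibres belong to $\cF$. If $X$ is of this form and $|u|\le n-1$, then $XuX$ is of this form too. By Lemma \ref{lem:pin}, a word of least rank among them is a reset word, and $Q$ is one of its fibres.
\end{proof}

The length of $W$ plays no role in this criterion. We are therefore free to choose $W$ by minimizing a potential over all words. The potential is built as follows.

\begin{definition}\label{def:cost}
A \emph{height} is a function $\lambda:2^Q\to\{0,1,2,\dots\}$ such that $\lambda(Fb^{-1})\le\lambda(F)+1$ for every set $F$ and every letter $b$. Given a height, integer \emph{weights} $0\le d_j\le n$ for $j\ge0$, a \emph{rate} $\eps>0$ and a \emph{cap} $M>1$, we define the \emph{cost} and the \emph{rise} of a set by
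\[
c(F)=\min\Big\{M,\ \exp\Big(\eps\sum_{j\le\lambda(F)}d_j\Big)\Big\},\qquad r(F)=\eps\, d_{\lambda(F)}\,c(F).
\]
Given also one word $w_v$ for each state $v$, the \emph{saving} of $F$ is
\[
g(F)=\frac1n\sum_{v\in Q}\big(c(F)-c(Fw_v^{-1})\big)_+ ,
\]
where $x_+=\max\{x,0\}$. The words $w_v$ \emph{control} $F$ if $c(Fw_v^{-1})=1$ for at least $d_{\lambda(F)}$ states $v$.
\end{definition}

\begin{lemma}\label{lem:cost}
For every set $F$, the following statements hold.
\begin{enumerate}
\item[(a)] $c(Fb^{-1})\le c(F)+r(Fb^{-1})$ for every letter $b$.
\item[(b)] If all weights are at most $\delta$, then $c(Fy^{-1})\le e^{\eps\delta|y|}c(F)$ for every word $y$.
\item[(c)] If $F$ is controlled, then $r(F)\le\eps n\,(g(F)+1)$. If moreover $d_{\lambda(F)}\ge1$ or $c(F)=1$, then $c(F)\le n\,g(F)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\lambda(Fb^{-1})$. Since $\lambda(F)\ge j-1$, we have
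\[
c(F)\ge e^{-\eps d_j}c(Fb^{-1})\ge(1-\eps d_j)\,c(Fb^{-1}).
\]
This gives (a), and the first inequality gives (b) by induction. For (c), let $d=d_{\lambda(F)}$. Control implies $n\,g(F)\ge d\,(c(F)-1)$. Both claims follow, because $r(F)=\eps d\,(c(F)-1)+\eps d$ and $d\le n$.
\end{proof}

We now fix a family $\cS$ of sets and costs $c_1,\dots,c_k$, with rises $r_1,\dots,r_k$. Only $k=1$ and $k=2$ will be needed.

\begin{definition}
A word $W$ is \emph{optimal} if it minimizes $\sum_{i=1}^k\sum_{F\in\cS}c_i(FW^{-1})$ among all words. Given an optimal word $W$, a function $f:2^Q\to[0,\infty)$, a word $y$ and an integer $L\ge1$, we put
\[
f[y]=\sum_{F\in\cS}f\big(F(yW)^{-1}\big),\qquad \|f\|_L=\sup_y\ e^{-|y|/L}f[y].
\]
\end{definition}

Optimal words exist, since words induce only finitely many maps on $Q$. The quantity $\|f\|_L$ is finite and nondecreasing in $L$. It is at least $f[\iota]$, where $\iota$ denotes the empty word. The next lemma says that, at an optimal word, the savings are bounded in terms of the rises.

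\begin{lemma}\label{lem:optimal}
Let $W$ be optimal, and let $g$ be the saving of one of the costs $c_1,\dots,c_k$ with respect to words $w_v$ of length less than $L$. Then
\[
\|g\|_L\le eL\sum_{i=1}^k\|r_i\|_L .
\]
\end{lemma}

\begin{proof}
Say that $g$ is the saving of $c_1$, and put $\Phi=\sum_ic_i$ and $R=\sum_ir_i$. By Lemma \ref{lem:cost}(a), for every set $F'$, every word $w$ and every $i$,
\begin{equation}\label{eq:telescope}
c_i(F'w^{-1})\le c_i(F')+\sum_s r_i(F's^{-1}),
\end{equation}
where $s$ runs over the nonempty suffixes of $w$. This inequality remains true if we subtract $(c_i(F')-c_i(F'w^{-1}))_+$ from the right-hand side. Indeed, when that term is positive, the right-hand side becomes $c_i(F'w^{-1})$ plus a nonnegative sum.

Fix a word $y$ and a state $v$. Apply \eqref{eq:telescope} first to the sets $FW^{-1}$, $F\in\cS$, with the word $y$. Then apply it to the sets $F_y=F(yW)^{-1}$ with the word $w_v$, using the stronger form for $i=1$. Summing, we get
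\[
\Phi[w_vy]\le\Phi[\iota]-\sum_{F\in\cS}\big(c_1(F_y)-c_1(F_yw_v^{-1})\big)_++\sum_sR[s],
\]
where $s$ now runs over the nonempty suffixes of $w_vy$. Optimality gives $\Phi[w_vy]\ge\Phi[\iota]$. Moreover,
\[
\sum_sR[s]\le\|R\|_L\sum_{j=1}^{|y|+L-1}e^{j/L}\le\|R\|_L\int_0^{|y|+L}e^{x/L}\,dx\le eL\,e^{|y|/L}\,\|R\|_L .
\]
Averaging over $v$ yields $g[y]\le eL\,e^{|y|/L}\|R\|_L$. Finally, $\|R\|_L\le\sum_i\|r_i\|_L$.
\end{proof}

\section{A Subquadratic Bound on the Triple Rendezvous Time}

We begin with the usual reduction to strongly connected automata (compare \cite{BJ,Su}).

\begin{lemma}\label{lem:sink}
Let $l\in\{3,4\}$ and $n\ge l$. Either $T_l\le4n+2$, or $T_l$ is at most the corresponding rendezvous time of a strongly connected synchronizing automaton with $m$ states, for some $l\le m\le n$.
\end{lemma}

\begin{proof}
Let $C$ be the set of states reachable from the image of a reset word. It is closed under the letters and reachable from every state, and the automaton restricted to $C$ is strongly connected and synchronizing. If $|C|\ge l$, we use this restriction. Otherwise $|C|\le3$. We then send any $l$ states into $C$, one after the other, with at most $n-1$ letters each. At most two merges of a pair, with at most three letters each, bring them together. The total length is at most $l(n-1)+6\le4n+2$.
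\end{proof}

The words that produce savings are given by the next lemma.

\begin{lemma}[compare \cite{GJ,BJ}]\label{lem:hole}
In a strongly connected automaton, let $2\le l<n$. For every state $v$ there is a word $w_v$ with $|w_v|\le T_l+n-1$ and $|\{v\}w_v^{-1}|\ge l$. Every state $x\ne v$ with $\tau(\{x,v\})+|w_v|<T_{l+1}$ is a hole of $w_v$.
\end{lemma}

\begin{proof}
Take a shortest word merging $l$ states, followed by a shortest word sending their common image to $v$. For $x$ as in the statement, \eqref{eq:tau} gives $|\{x,v\}w_v^{-1}|\le l$, so the fibre of $x$ is empty.
\end{proof}

\begin{example}
In Example \ref{ex:cerny}, the pairs $\{1,4\}$, $\{3,4\}$, $\{2,3\}$, $\{1,2\}$, $\{2,4\}$, $\{1,3\}$ have merging times $1,2,\dots,6$ in this order. For $l=2$ we may take $w_1=a$. As $\tau(\{1,4\})+1<T_3$, the state $4$ is a hole of $a$. Consequently the preimage of $\{3,4\}$ under $a$ is the singleton $\{3\}$, of merging time zero.\demo
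\end{example}

Our strategy is as follows. Suppose that $T_3$ is large, and consider the graph formed by the pairs whose merging time is well below $T_3$. When we pull a pair back through a word, its merging time grows by at most one per letter. Pairs of vertices of degree at most $\delta$ account for at most $\delta n/2$ values of the merging time. Any other pair contains a hole of $w_v$ for a fraction at least $\delta/n$ of the states $v$, and such a word brings its merging time back to at most $n$. Since the words $w_v$ have length at most $n$, one expects that a pair can be stopped before it passes about $n^2/\delta$ of the remaining values. The two quantities balance when $\delta$ is near $\sqrt n$. The costs of Section 2 make this precise for all pairs at once, at the price of a factor $\sqrt{\ln n}$.

For the next two lemmas and the proposition that follows them, the automaton is strongly connected and $n>100$. Put
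\[
J=\Big\lceil n\sqrt{10e\,(n+1)\ln n}\,\Big\rceil,\qquad N=n+J,
\]
and suppose, for a contradiction, that
\begin{equation}\label{eq:assume3}
T_3>N+n .
\end{equation}
Let $w_v$ be the words of Lemma \ref{lem:hole} for $l=2$, so that $|w_v|\le n$. Let $G$ be the graph on $Q$ whose edges are the pairs with merging time at most $N$. Every value $1\le j\le N$ is the merging time of some set, and by \eqref{eq:tau} every such set is a pair. For $n<j\le N$ we define
\[
d_j=\min_{\tau(\{x,x'\})=j}\ \max\{\deg_Gx,\ \deg_Gx'\}\ \ge1,
\]
and we put $d_j=0$ for all other $j$. Let $c$ be the cost with height $\tau$, these weights, and
\[
\eps=\frac1{2e\,n(n+1)},\qquad M=n^5 .
\]
Let $r$ be its rise, and $g$ its saving with respect to the words $w_v$.

\begin{lemma}\label{lem:count3}
If $c(F)<M$, then $\tau(F)<N$, and in particular $|F|\le2$.
\end{lemma}

\begin{proof}
List the $J$ nonzero weights in nondecreasing order, and let $d$ be the $i$th one. The first $i$ weights provide $i$ edges whose endpoints all have degree at most $d$. These edges are distinct because their merging times differ. Hence $2i\le nd$. Summing over $i$ gives $\sum_jd_j\ge J^2/n$, and thus $\eps\sum_jd_j\ge5\ln n$. So $c(F)=M$ whenever $\tau(F)\ge N$.
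\end{proof}

\begin{lemma}\label{lem:control3}
The words $w_v$ control every set.
\end{lemma}

\begin{proof}
There is nothing to prove unless $j=\tau(F)$ satisfies $n<j\le N$. In that case $F=\{x,x'\}$, where we may assume that $\deg_Gx\ge d_j$. Let $v$ be any neighbour of $x$. By \eqref{eq:assume3} and Lemma \ref{lem:hole}, $x$ is a hole of $w_v$. So $Fw_v^{-1}=\{x'\}w_v^{-1}$ has merging time at most $|w_v|\le n$, and its cost is $1$.
\end{proof}

\begin{proposition}\label{prop:T3}
Assumption \eqref{eq:assume3} is impossible.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:criterion}. Let
\[
\cF=\{F:c(F)\le n^3\},\qquad\cS=\{F:c(F)\le\tfrac54n^3\},\qquad S=|\cS|.
\]
The family $\cF$ contains all singletons. By Lemma \ref{lem:count3}, the sets in $\cS$ have at most two elements, so $Q\notin\cF$ and $S\le1+n+\binom n2\le\frac34n^2$. Since $e^{\eps n^2}\le e^{1/(2e)}<\frac54$, Lemma \ref{lem:cost}(b) shows that $Fu^{-1}\in\cS$ whenever $F\in\cF$ and $|u|\le n-1$.

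Let $W$ be optimal for $\cS$ and $c$. It remains to show that $FW^{-1}\in\cF$ for every $F\in\cS$. Comparing $W$ with the empty word, we have
\[
c[\iota]\le\sum_{F\in\cS}c(F)\le\tfrac{15}{16}n^5<M .
\]
Hence $\tau(FW^{-1})<N$ for every $F\in\cS$, by Lemma \ref{lem:count3}.

Next, Lemmas \ref{lem:control3} and \ref{lem:cost}(c) give $r[y]\le\eps n\,(g[y]+S)$ for every word $y$. Together with Lemma \ref{lem:optimal} for $L=n+1$, this yields
\[
\|g\|_L\le e(n+1)\,\|r\|_L\le e(n+1)\,\eps n\,\big(\|g\|_L+S\big)=\tfrac12\big(\|g\|_L+S\big).
\]
Therefore $g[\iota]\le\|g\|_L\le S$.

Let $F\in\cS$ and $F'=FW^{-1}$. As $\tau(F')<N$, either $c(F')=1$ or $d_{\tau(F')}\ge1$. By Lemma \ref{lem:cost}(c),
\[
c(F')\le n\,g(F')+1\le nS+1\le n^3 .
\]
So $F'\in\cF$. Proposition \ref{prop:criterion} now gives $Q\in\cF$, a contradiction.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:T3}
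Every synchronizing automaton with $n\ge3$ states satisfies
\[
T_3\le6n\sqrt{n\ln n}.
\]
\end{theorem}

\begin{proof}
The bound is increasing in $n$ and exceeds $4n+2$. By Lemma \ref{lem:sink}, we may thus assume that the automaton is strongly connected. If $n\le100$, then $T_3\le\binom n2+1\le n^2/2\le6n\sqrt{n\ln n}$. If $n>100$, Proposition \ref{prop:T3} gives
\[
T_3\le J+2n\le5.25\,n\sqrt{n\ln n}+2n+1\le6n\sqrt{n\ln n}.\qedhere
\]
\end{proof}

We have not optimized the constant. As it stands, the bound is smaller than \eqref{eq:GJ} for all $n\ge15000$.

\section{A Subquadratic Bound on the Quadruple Rendezvous Time}

For $T_4$ we have to follow triples as well as pairs, and a triple can have a large merging time for two reasons. It may contain a pair of large merging time. We correct this with long words, which have a fibre of size three and are supplied by Theorem \ref{thm:T3}. It may also be that all its pairs merge quickly while the triple itself does not. We correct this with the short words of Section 3. We use one cost for each reason, and choose the rates so that the two corrections do not undo each other.

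Until Theorem \ref{thm:T4}, the automaton is strongly connected and $n$ exceeds a sufficiently large absolute constant. Put
\[
\ell=\big\lceil7n\sqrt{n\ln n}\,\big\rceil,\qquad K=\big\lceil12\,n^{11/6}\ln n\big\rceil,\qquad Y=\lceil10\,\ell\ln n\rceil,
\]
and suppose, for a contradiction, that
\begin{equation}\label{eq:assume4}
T_4>3K+\ell .
\end{equation}
Let $w_v$ and $z_v$ be the words of Lemma \ref{lem:hole} for $l=2$ and $l=3$ respectively. Then $|w_v|\le n$, and $|z_v|<\ell$ by Theorem \ref{thm:T3}.

\begin{definition}
For $F\subseteq Q$, let
\begin{align*}
\gamma(F)&=\max\{\tau(P):P\subseteq F,\ |P|\le2\},\\
\sigma(F)&=\min\{|w|:\ |Fw|\le2,\ \tau(Fw)\le2K\}.
\end{align*}
The set $F$ is \emph{admissible} if $\gamma(F)\le2K$ and $\sigma(F)\le K$.
\end{definition}

Both functions are heights, because a letter $b$ maps $Fb^{-1}$ into $F$. An admissible set has $\tau(F)\le3K$, and hence at most three elements. An admissible set with $\sigma(F)>0$ is a triple.

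Let $G$ be the graph whose edges are the pairs with merging time at most $2K$. For a state $x$, let $h(x)$ be the number of states $v$ such that $x$ is a hole of $w_v$. We define two costs, both with cap $M=n^{10}$.
\begin{itemize}
\item The cost $c_1$ has height $\gamma$ and rate $\eps_1=n^{-8/3}/\ln n$. Put $\delta_1=\lceil n^{5/6}\ln n\rceil$. For $K+\ell<j\le2K$, the weight $d_j$ is the largest integer $d\le\delta_1$ such that both states of every pair of merging time $j$ have degree at least $d$ in $G$.
\item The cost $c_2$ has height $\sigma$ and rate $\eps_2=n^{-13/6}$. Put $\delta_2=\lceil n^{1/3}\rceil$. For $n<j\le K$, the weight $d'_j$ is the largest integer $d\le\delta_2$ such that every admissible set with $\sigma(F)=j$ contains a state $x$ with $h(x)\ge d$.
\end{itemize}
All other weights are zero. Let $r_1,r_2$ be the rises. Let $g_1$ be the saving of $c_1$ with respect to the words $z_v$, and $g_2$ the saving of $c_2$ with respect to the words $w_v$.

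\begin{lemma}\label{lem:count4}
We have $d_j\ge1$ for $K+\ell<j\le2K$, and $d'_j\ge1$ for $n<j\le K$. Moreover, if $c_1(F)<M$ and $c_2(F)<M$, then $Fy^{-1}$ is admissible for every word $y$ with $|y|\le Y$.
\end{lemma}

\begin{proof}
A pair of merging time at most $2K$ is an edge of $G$, so $d_j\ge1$ in the stated range. Each $j$ in this range with $d_j<\delta_1$ provides its own edge at a vertex of degree less than $\delta_1$. There are thus at most $n\delta_1$ such indices.

Let $F$ be an admissible triple and $v\in F$. Since $\tau(Fw_v^{-1})\le3K+n<T_4$, the set $Fw_v^{-1}$ has at most three elements. At least two of them lie in the fibre of $v$, so one of the other two states of $F$ is a hole of $w_v$. This shows that $d'_j\ge1$ in the stated range. It also shows that $F$ can be ordered as $(x_1,x_2,x_3)$ in such a way that $x_1$ is a hole of $w_{x_2}$, and $x_1$ or $x_2$ is a hole of $w_{x_3}$. If $h<\delta_2$ on $F$, there are at most $n$ choices for $x_1$, then at most $\delta_2$ for $x_2$, then at most $2\delta_2$ for $x_3$. Hence at most $2n\delta_2^2$ indices $j$ with $n<j\le K$ have $d'_j<\delta_2$.

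It follows that at least $K-\ell-Y-n\delta_1$ indices $j\le2K-Y$ have $d_j=\delta_1$, and that at least $K-n-Y-2n\delta_2^2$ indices $j\le K-Y$ have $d'_j=\delta_2$. For large $n$, both numbers exceed $10\,n^{11/6}\ln n$. Also $\eps_i\delta_i\ge n^{-11/6}$ for $i=1,2$. Therefore $c_1(F)<M$ implies $\gamma(F)<2K-Y$, and $c_2(F)<M$ implies $\sigma(F)<K-Y$. The last claim follows because $\gamma$ and $\sigma$ are heights.
\end{proof}

\begin{lemma}\label{lem:control4}
Every admissible set $F$ is controlled by the words $z_v$ for $c_1$, and by the words $w_v$ for $c_2$.
\end{lemma}

\begin{proof}
For $c_1$, we may assume that $j=\gamma(F)>K+\ell$. We can write $F=A\cup\{x\}$ with $x\notin A$ and $\tau(A)\le K$. This is clear if $F$ is a pair. If $F$ is a triple, the word defining $\sigma(F)$ merges two of its states, and we take these as $A$. A pair in $F$ of merging time $j$ cannot be $A$, so it contains $x$, and $\deg_Gx\ge d_j$. For each neighbour $v$ of $x$, Lemma \ref{lem:hole} and \eqref{eq:assume4} show that $x$ is a hole of $z_v$. Then
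\[
\gamma(Fz_v^{-1})\le\tau(Az_v^{-1})\le K+\ell,
\]
so $c_1(Fz_v^{-1})=1$.

For $c_2$, we may assume that $j=\sigma(F)>n$. Then $F$ is a triple and contains a state $x$ with $h(x)\ge d'_j$. Whenever $x$ is a hole of $w_v$, the word $w_v$ maps $Fw_v^{-1}$ into the pair $F\setminus\{x\}$, whose merging time is at most $2K$. Hence $\sigma(Fw_v^{-1})\le n$ and $c_2(Fw_v^{-1})=1$.
\end{proof}

\begin{proposition}\label{prop:T4}
Assumption \eqref{eq:assume4} is impossible.
\end{proposition}

\begin{proof}
Let
\[
\cF=\{F:c_1(F),c_2(F)\le n^5\},\qquad\cS=\{F:c_1(F),c_2(F)\le n^6\},\qquad S=|\cS|.
\]
The family $\cF$ contains all singletons. The sets in $\cS$ are admissible by Lemma \ref{lem:count4}, so $Q\notin\cF$ and $S\le n^3$. Since $\eps_i\delta_in\le1$, Lemma \ref{lem:cost}(b) gives $Fu^{-1}\in\cS$ for $F\in\cF$ and $|u|\le n-1$. Let $W$ be optimal for $\cS$, $c_1$ and $c_2$. By Proposition \ref{prop:criterion}, a contradiction follows once we prove that $c_i[\iota]\le n^5$ for $i=1,2$. Put
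\[
B_1=\|g_1\|_\ell+S,\qquad B_2=\|g_2\|_{n+1}+S .
\]

\textbf{Bounding the costs.} Comparison with the empty word gives $c_1[\iota]+c_2[\iota]\le2n^9<M$. By Lemma \ref{lem:count4}, the set $F(yW)^{-1}$ is admissible whenever $F\in\cS$ and $|y|\le Y$. For an admissible set, each cost either equals $1$ or has a positive weight at the height of the set. Lemmas \ref{lem:control4} and \ref{lem:cost}(c) therefore give
\begin{equation}\label{eq:costs}
c_i[\iota]\le n\,g_i[\iota]+S\le nB_i\qquad(i=1,2).
\end{equation}

\textbf{Bounding the rises.} For $|y|\le Y$, the same two lemmas give $r_i[y]\le\eps_in\,(g_i[y]+S)$. For $|y|>Y$ and $L\le\ell$, we have
\[
e^{-|y|/L}r_i[y]\le e^{-Y/\ell}\,\eps_inMS\le\eps_inS .
\]
Thus $\|r_i\|_L\le\eps_in\,(\|g_i\|_L+S)$ for all $L\le\ell$. In particular,
\begin{equation}\label{eq:rises}
\|r_1\|_{n+1}\le\|r_1\|_\ell\le\eps_1nB_1,\qquad\|r_2\|_{n+1}\le\eps_2nB_2 .
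\end{equation}
We also need to bound the rise of $c_2$ along long words. We have $r_2\le\eps_2\delta_2c_2$ and $\eps_2\delta_2\le1/\ell$. Lemma \ref{lem:cost}(b) then gives $r_2[y]\le\eps_2\delta_2\,e^{|y|/\ell}c_2[\iota]$ for every word $y$. With \eqref{eq:costs},
\begin{equation}\label{eq:cross}
\|r_2\|_\ell\le\eps_2\delta_2\,nB_2 .
\end{equation}

\textbf{Combining the two scales.} Apply Lemma \ref{lem:optimal} to $g_1$ with $L=\ell$, and to $g_2$ with $L=n+1$. Using \eqref{eq:rises} and \eqref{eq:cross}, we obtain
\[
B_1\le S+e\ell n\eps_1\,B_1+\alpha B_2,\qquad B_2\le S+\beta B_1+e(n+1)n\eps_2\,B_2,
\]
where
\[
\alpha=e\ell n\eps_2\delta_2=O\big(n^{2/3}\sqrt{\ln n}\big),\qquad\beta=e(n+1)n\eps_1=O\big(n^{-2/3}/\ln n\big).
\]
The coefficients $e\ell n\eps_1$ and $e(n+1)n\eps_2$ are $O(n^{-1/6})$, so they are at most $\frac12$. Hence
\[
B_1\le2S+2\alpha B_2,\qquad B_2\le2S+2\beta B_1\le(2+4\beta)S+4\alpha\beta B_2 .
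\]
Both $\beta$ and $\alpha\beta$ tend to zero. For large $n$ we conclude that $B_2\le6S\le nS$ and $B_1\le(2+12\alpha)S\le nS$. By \eqref{eq:costs}, $c_i[\iota]\le n^2S\le n^5$, as required.
\end{proof}

\begin{theorem}\label{thm:T4}
There is an absolute constant $C$ such that every synchronizing automaton with $n\ge4$ states satisfies
\[
T_4\le C\,n^{11/6}\ln n .
\]
\end{theorem}

\begin{proof}
For strongly connected automata and large $n$, Proposition \ref{prop:T4} gives $T_4\le3K+\ell$. The remaining values of $n$ are absorbed in $C$, since $T_4\le3\binom n2$. Lemma \ref{lem:sink} removes the assumption of strong connectivity.
\end{proof}

This also lowers the bound for five states. Write $\operatorname{rdv}(l,n)$ for the largest value of $T_l$ over synchronizing automata with $n$ states. Behague and Johnson \cite[Theorem 7 of the arXiv version]{BJ} proved that, for $n\ge5$,
\[
\operatorname{rdv}(5,n)\le\operatorname{rdv}(4,n)+\frac{4-\sqrt7}4\,n^2+\frac32n-1 .
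\]
Inserting Theorem \ref{thm:T4} gives the following bound, whose leading coefficient is less than $0.339$.

\begin{corollary}
Every synchronizing automaton with $n\ge5$ states satisfies
\[
T_5\le\frac{4-\sqrt7}4\,n^2+O\big(n^{11/6}\log n\big).
\]
\end{corollary}

\section{Conclusion}

We have shown that the triple and quadruple rendezvous times of a synchronizing automaton grow more slowly than $n^2$, with exponents $3/2$ and $11/6$ up to logarithmic factors. In both cases, a large rendezvous time yields a word $W$ that keeps all fibres small when it is interleaved with short words, and linear algebra shows that one of these interleavings is a reset word.

The conjectured linear bound on $T_3$ remains open: its largest possible value now lies between $\lfloor4n/3\rfloor$ and $6n\sqrt{n\ln n}$. We also do not obtain a subquadratic bound on $T_5$. The proof of Lemma \ref{lem:control4} splits an admissible set into a quickly merging part and a single state, which one hole can remove. A set of four states may instead split into two quickly merging pairs. Handling this case would be the natural next step towards $T_l=o(n^2)$ for every fixed $l$.

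\end{document}
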